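\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\Linf}{L^\infty}
\newcommand{\dt}{\partial_t}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Time regularity of the polar factorization\\ without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Loeper's theorems on the regularity in time of the polar factorization. We compare the factorizations at two times through the gap in the Fenchel--Young inequality. One identity then gives the bounds on the time derivatives of both factors. A local form of the comparison gives the H\"older continuity of the time derivatives of the potentials, for any density bounded between two positive constants. Neither smooth approximate solutions nor the theory of the linearized Monge--Amp\`ere equation are needed.
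\end{abstract}

\section{Introduction}

\subsubsection*{The polar factorization}
Let $\Omega\subset\Rd$ be a bounded convex open set of volume one, with Lebesgue measure $da$. Let $X:\Omega\to\Rd$ be a bounded map whose law $\rho=X\#da$ has a density. By Brenier's theorem \cite{Br},
\[
X=\nabla\Phi\circ g,
\]
where $\Phi$ is convex and $g:\Omega\to\Omega$ preserves $da$, and the pair $(\nabla\Phi,g)$ is unique. The conjugate function $\Psi(x)=\sup_{y\in\Omega}\{x\cdot y-\Phi(y)\}$ satisfies $g=\nabla\Psi\circ X$. Hence $\nabla\Psi\#\rho=da$, which is a weak form of $\det D^2\Psi=\rho$.

\subsubsection*{The periodic case}
The same factorization holds for maps of $\Td=\Rd/\mathbb Z^d$ into itself \cite{Co}. The potentials are then conjugate convex functions on $\Rd$. Each differs from $|x|^2/2$ by a periodic function with Lipschitz constant at most $\sqrt d/2$.

\subsubsection*{Dependence on time}
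Suppose that $X=X_t$ moves with bounded velocity and that $\rho_t$ stays bounded. With the semi-geostrophic equations in view, Loeper \cite{Lo} proved that $\dt\nabla\Phi$ and $\dt g$ are bounded measures. He also proved that $\dt\Psi$ is H\"older continuous in space when $\rho$ is close to a constant. We reprove these results in full, working only with differences between two fixed times $s$ and $t$.

\subsection{Heuristics}
This paragraph is motivation only. For smooth potentials, the gap
\[
\Psi_s(x)+\Phi_s(y)-x\cdot y\qquad\text{at } y=\nabla\Psi_t(x)
\]
is close to $\frac12\nabla u\cdot(D^2\Psi)^{-1}\nabla u$, where $u=\Psi_s-\Psi_t$. This is the energy density that Loeper estimates for the linearized equation. It controls the gradient through
\[
2|\nabla u|\le \frac1r\,\nabla u\cdot(D^2\Psi)^{-1}\nabla u+r\,\Delta\Psi,\qquad r>0.
\]
If we keep the gap itself and replace $\Delta\Psi$ by a second difference with step $r$, such an inequality holds for every convex function. So there is nothing to regularize.

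The only second order quantity left is $\Delta\Psi$, which is a divergence. When $\nabla\Psi$ is bounded, $\Delta\Psi$ has bounded mass, and this gives the bounds in the space of measures. When $\nabla\Psi$ is H\"older continuous, $\Delta\Psi$ cannot concentrate on hypersurfaces. This is enough to run De Giorgi's method.

\section{Results}

\subsubsection*{Notations}
Let $I$ be an open interval. We assume throughout that
\[
R=\|X\|_{\Linf(I\times\Omega)},\qquad L=\|\dt X\|_{\Linf(I\times\Omega)},\qquad \Lambda=\|\rho\|_{\Linf(I\times\Rd)}
\]
are finite, and we normalize $\int_\Omega\Phi_t=0$. We choose the representative of $X$ that is $L$-Lipschitz in time. Then $\rho_t$ is weakly continuous, so bounds on it hold at every time. We write $\M$ for the space of bounded measures.

Some statements need the following hypothesis, where $\Omega'$ is a fixed open set:
\begin{equation}\label{H}
0<\lambda\le\rho_t\le\Lambda\ \text{ in }\Omega',\qquad \rho_t=0\ \text{ outside }\Omega',\qquad\text{for all }t\in I.
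\end{equation}
This is the hypothesis of Caffarelli's theorem \cite{Ca4}, and it is how we read the support condition of \cite{Lo}. The sets $\omega\Subset\Omega$ and $\omega'\Subset\Omega'$ are arbitrary. All H\"older exponents depend only on $d$ and $\Lambda/\lambda$.

\begin{theo}\label{T1}
With $C=C(R,d,\Omega)$, the following hold.
\begin{enumerate}
\item $\|\dt\nabla\Phi\|_{\Linf(I;\M(\Omega))}\le C\Lambda^{1/2}L$, and $\dt\Phi\in\Linf(I;L^{d/(d-1)}(\Omega))$.
\item $\Phi\in C^{1/(d+1)}(I;C^0(\bar\Omega))$ and $\Psi\in C^{1/(d+1)}(I;C^0(\bar B_R))$.
\item $\|\dt g\|_{\Linf(I;\M(\Omega))}\le C\Lambda L$.
\item Under \eqref{H}, $\nabla\Psi\in C^\beta(I;C^0(\omega'))$ for some $\beta>0$.
\item Under \eqref{H} with $\Omega'$ convex, $\nabla\Phi\in C^\beta(I;C^0(\omega))$.
\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
Assume \eqref{H}.
\begin{enumerate}
\item For some $\gamma>0$, $\dt\Psi\in\Linf(I;C^\gamma(\omega'))$. If $\Omega'$ is convex, then also $\dt\Phi\in\Linf(I;C^\gamma(\omega))$.
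\item For each $p<2$ there is $\epsilon(p)>0$ such that $|\rho-1|\le\epsilon(p)$ in $\Omega'$ implies $\dt\nabla\Psi\in\Linf(I;L^p(\omega'))$. If $\Omega'$ is convex, it also implies $\dt\nabla\Phi\in\Linf(I;L^p(\omega))$.
\end{enumerate}
\end{theo}

\begin{theo}\label{T3}
In the periodic case, with $\rho$ and $\dt X$ bounded, both theorems hold with $\Omega,\Omega',\omega,\omega',B_R$ replaced by $\Td$. Moreover $g\in C^\beta(I;\Linf(\Td))$ if $\rho\ge\lambda>0$, and $\dt g\in\Linf(I;L^p(\Td))$ if $p<2$ and $|\rho-1|\le\epsilon(p)$.
\end{theo}

These are Theorems 2.1--2.3 of \cite{Lo}, except that there the H\"older continuity of $\dt\Psi$ and $\dt\Phi$ requires $\rho$ to be close to $1$, or to a positive continuous function.

\subsection{Related results}

\subsubsection*{Proofs by linearization}
Loeper approximates $\rho$ by smooth densities on a ball. He differentiates the resulting potentials in time by means of global regularity for the second boundary value problem, Schauder theory for oblique conditions and the implicit function theorem. His H\"older estimate then combines the Harnack inequality of Caffarelli and Guti\'errez \cite{CG}, the maximum principles of Murthy--Stampacchia \cite{MS} and Trudinger \cite{Tr}, and Caffarelli's $W^{2,p}$ estimate.

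Le \cite{Le} removed the closeness assumption in dimension two. Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} recently proved the H\"older estimate for the linearized equation that removes it in higher dimensions, so we claim no priority for that improvement. Their paper is the closest to Section \ref{S5}. They bound the gradient of the Green's function by its energy and by the mass of the Laplacian of the potential on small sections, and the same two quantities drive our argument. They also obtain a stability estimate for the Dirichlet problem, akin to \eqref{goal} below, by integrating the linear estimate along a path of smooth solutions. For constant densities, Rakshit and Wu \cite{RW} prove a Harnack inequality by Moser iteration without using \cite{CG}.

The present proof needs none of this linear theory. Points 1--3 of Theorem \ref{T1} use only Brenier's theorem and the Sobolev--Poincar\'e inequality. For the rest, the only Monge--Amp\`ere theory we quote is the interior regularity in space of a single potential. The $W^{2,p}$ estimate serves only for the $L^p$ bounds.

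\subsubsection*{Ideas taken from elsewhere}
The use of the duality gap to prove stability of optimal maps goes back to Ambrosio (see \cite{Gi}) and to Li and Nochetto \cite{LN}. For nonsmooth potentials it appears in \cite{Me,Fo,WW}; the first two build on the integral estimates for convex functions in \cite{CDM}. Lemma \ref{L1} is an elementary inequality of the same family. Lemma \ref{L2} is a trace inequality in the spirit of Meyers and Ziemer \cite{MZ}. In Section \ref{S5}, the sliding of tangent planes is Aleksandrov's and the two steps on level sets follow De Giorgi \cite{DG}.

\section{Preliminary results}

\subsection{Interior regularity for the Monge--Amp\`ere equation}
We quote two statements from Caffarelli's theory \cite{Ca1,Ca2,Ca3,Ca4}; see also \cite[Chapter 4]{Fi}. Equations are meant in the Aleksandrov sense. For a strictly convex $C^1$ function, $\det D^2\psi=f$ means that $\nabla\psi$ sends $f\,dx$ to the Lebesgue measure of its image.

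\begin{theo}\label{A}
Let $Z\subset B_d$ be a convex open set containing a ball of radius $1/2$. Let $\psi$ be convex, with $0<\lambda\le\det D^2\psi\le\Lambda$ in $Z$ and $\psi=1$ on $\partial Z$. There are $\alpha,\sigma\in(0,1)$ and $c_0,C>0$, depending only on $d,\lambda,\Lambda$, with the following properties. The $3c_0$-neighbourhood of $\{\psi\le3/4\}$ lies in $Z$, and $\|\nabla\psi\|_{C^\alpha}\le C$ on its $2c_0$-neighbourhood. Moreover $\diam\{\psi<\min\psi+\theta\}\le C\theta^\sigma$ for $\theta>0$.
\end{theo}

The sections of $\Psi$ are the sets
\[
S_h(x)=\{x':\Psi(x')<\Psi(x)+\nabla\Psi(x)\cdot(x'-x)+h\}.
\]

\begin{theo}\label{B}
Under \eqref{H}, $\Psi=\Psi_t$ is strictly convex and $C^1$ in $\Omega'$, and $\det D^2\Psi=\rho_t$ there. There are $\alpha,\sigma\in(0,1)$ depending on $d,\Lambda/\lambda$ and, for each compact $K\subset\Omega'$, constants $h_0\le 1$, $c$, $C$ independent of $t$, such that:
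\begin{enumerate}
\item $\|\nabla\Psi\|_{C^\alpha(K)}\le C$, and for $x\in K$, $h\le h_0$,
\[
B(x,ch^{1/(1+\alpha)})\subset S_h(x)\subset B(x,Ch^\sigma)\Subset\Omega',\qquad
\frac{c(d)}{\Lambda}\le\frac{|S_h(x)|^2}{h^d}\le\frac{C(d)}{\lambda};
\]
\item if $q<\infty$ and $|\rho-1|\le\epsilon(q,d)$ in $\Omega'$, then $\|D^2\Psi\|_{L^q(K)}\le C(K,q)$.
\end{enumerate}
If $\Omega'$ is convex, the same holds for $\Phi_t$ in $\Omega$, with the density $1/\rho_t(\nabla\Phi_t)$.
\end{theo}

The independence of $t$ comes from compactness. The densities satisfying \eqref{H} form a weakly compact set and all their potentials are strictly convex in $\Omega'$, so the sections shrink uniformly. One then covers $K$ by sections and normalizes them.

When $\Omega'$ is convex, the maps $\nabla\Phi_t$ send $\omega$ into one compact subset of $\Omega'$. Indeed, the image of the section of $\Phi_t$ of height $h_0$ at $y$ lies in $\bar\Omega'$, and it contains the ball of radius $h_0/\diam\Omega$ about $\nabla\Phi_t(y)$.

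\subsection{Second differences of convex functions}
For $r>0$ set
\[
\Delta_rF(x)=\frac1{r^2}\sum_{k=1}^d\big(F(x+re_k)+F(x-re_k)-2F(x)\big).
\]
This is nonnegative if $F$ is convex, and it vanishes if $F$ is affine.

\begin{lemma}\label{L1}
Let $F$ be convex on $\bar B(x,r)$ and differentiable at $x$. Then
\begin{equation}\label{taylor}
F(x+h)-F(x)-\nabla F(x)\cdot h\le r^2\Delta_rF(x)\qquad\text{for }|h|\le r/\sqrt d.
\end{equation}
If in addition $F\ge0$, then
\begin{equation}\label{grad}
|\nabla F(x)|\le\sqrt d\,\Big(\frac{F(x)}r+r\Delta_rF(x)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{taylor} is a nonnegative convex function of $h$. Its values at the $2d$ points $\pm re_k$ add up to $r^2\Delta_rF(x)$, and the convex hull of these points contains the ball of radius $r/\sqrt d$. For \eqref{grad}, take $h$ of length $r/\sqrt d$ opposite to $\nabla F(x)$ and use $F(x+h)\ge0$.
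\end{proof}

We also have
\begin{equation}\label{div}
\Delta_rF=\nabla\cdot V_r,\qquad V_r^k(x)=\frac1{r^2}\int_0^r\big(F(x+\xi e_k)-F(x-\xi e_k)\big)\,d\xi,
\end{equation}
and $V_r^k$ is an average of translates of $\partial_kF$ by at most $r$. In particular, for a cube $Q$ of side $b$ and every $r>0$,
\begin{equation}\label{mass}
\int_Q\Delta_rF\le 2d\,b^{d-1}\operatorname{Lip}(F).
\end{equation}
A H\"older bound on the vector field gives more.

\begin{lemma}\label{L2}
Let $Y\subset B_d$ be compact. Let $W$ be a $C^1$ vector field on the $c_0$-neighbourhood of $Y$, with $\|W\|_{C^\alpha}\le C_0$ there. For every Lipschitz $\zeta\ge0$ vanishing outside $Y$,
\[
\int\zeta\,\nabla\cdot W\le C(d,c_0,C_0)\,|\{\zeta>0\}|^{\alpha/d}\int|\nabla\zeta|.
\]
\end{lemma}

\begin{proof}
Let $W_\epsilon$ be a mollification of $W$ at scale $\epsilon=c|\{\zeta>0\}|^{1/d}$, with $c$ so small that $\epsilon<c_0$. Then
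\[
\int\zeta\,\nabla\cdot W=\int\nabla\zeta\cdot(W_\epsilon-W)+\int\zeta\,\nabla\cdot W_\epsilon
\le C\epsilon^\alpha\int|\nabla\zeta|+C\epsilon^{\alpha-1}\int\zeta.
\]
The H\"older and Sobolev inequalities give $\int\zeta\le C\epsilon\int|\nabla\zeta|$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Fix $s,t\in I$ and write
\[
\delta=L|s-t|,\qquad u=\Psi_s-\Psi_t,\qquad v=\Phi_s-\Phi_t.
\]
We may assume $\delta>0$. It is enough to prove Lipschitz bounds in time with values in $L^1$, in $L^p$ with $p>1$, or in $C^\gamma$. The difference quotients are then bounded, so the time derivative is bounded in $\M$, $L^p$ or $C^\gamma$ respectively, for almost every time.

Since $|\nabla\Phi_t|\le R$ in $\Omega$, the formula $\Phi_t(y)=\sup_{|x|\le R}\{x\cdot y-\Psi_t(x)\}$ extends $\Phi_t$ to an $R$-Lipschitz convex function on $\Rd$. The function $\Psi_t$ is Lipschitz on $\Rd$, with constant $\sup_\Omega|y|$. Define the gap
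\[
P_t(x,y)=\Psi_t(x)+\Phi_t(y)-x\cdot y.
\]
It is convex in each variable, nonnegative as soon as $|x|\le R$ or $y\in\Omega$, and zero at $(X_t,g_t)$. By \eqref{mass}, for all $r>0$ and $t\in I$,
\begin{equation}\label{mass2}
\int_\Omega\Delta_r\Phi_t\le C,\qquad \int_\Omega\Delta_r\Psi_t(X_t)\,da=\int\rho_t\,\Delta_r\Psi_t\le C\Lambda.
\end{equation}

\begin{prop}\label{P1}
With $C=C(R,d,\Omega)$,
\begin{equation}\label{key}
\int_\Omega P_s(X_t,g_t)\,da+\int_\Omega P_t(X_t,g_s)\,da=\int_\Omega P_s(X_t,g_s)\,da\le C\Lambda\delta^2.
\end{equation}
\end{prop}

\begin{proof}
We have $(P_s-P_t)(x,y)=u(x)+v(y)$. Since $g_s$ and $g_t$ both preserve $da$, this function has the same integral along $(X_t,g_t)$ as along $(X_t,g_s)$. That is the equality. For almost every $a$, the function $P_s(\cdot,g_s(a))$ vanishes with its gradient at $X_s(a)$, and $|X_t(a)-X_s(a)|\le\delta$. So \eqref{taylor} with $r=\sqrt d\,\delta$ gives $P_s(X_t,g_s)\le d\delta^2\Delta_r\Psi_s(X_s)$. Integrate and use \eqref{mass2}.
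\end{proof}

\subsubsection*{The bounds on $\dt\nabla\Phi$ and $\dt g$}
Almost everywhere in $\Omega$,
\[
\nabla_yP_s(X_t,g_t)=\nabla v(g_t),\qquad \nabla_xP_t(X_t,g_s)=g_t-g_s.
\]
Apply \eqref{grad} to $P_s(X_t,\cdot)$ and to $P_t(\cdot,g_s)$, and integrate in $a$. By \eqref{mass2} and \eqref{key}, for every $r>0$,
\[
\int_\Omega|\nabla v|\le C\Big(\frac{\Lambda\delta^2}r+r\Big),\qquad
\int_\Omega|g_s-g_t|\le C\Big(\frac{\Lambda\delta^2}r+\Lambda r\Big).
\]
Taking $r=\Lambda^{1/2}\delta$ in the first bound and $r=\delta$ in the second, we obtain
\begin{equation}\label{L1bounds}
\|\nabla\Phi_s-\nabla\Phi_t\|_{L^1(\Omega)}\le C\Lambda^{1/2}\delta,\qquad \|g_s-g_t\|_{L^1(\Omega)}\le C\Lambda\delta.
\end{equation}
As $v$ has mean zero, the Sobolev--Poincar\'e inequality gives $\|v\|_{L^{d/(d-1)}}\le C\Lambda^{1/2}\delta$. This proves points 1 and 3.

\subsubsection*{H\"older continuity in time}
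From now on constants may depend on $\Lambda$. Let $m=\max_{\bar\Omega}|v|\le2R\diam\Omega$. Since $v$ is $2R$-Lipschitz and $\Omega$ is convex, $|v|\ge m/2$ on a subset of $\Omega$ of measure at least $cm^d$. Hence $m^{d+1}\le C\|v\|_{L^1}\le C\delta$. The definition of $\Psi$ gives $|u|\le m$ on $\Rd$, and point 2 follows.

Under \eqref{H}, Theorem \ref{B} bounds $\nabla u$ in $C^\alpha$ near $\bar\omega'$. Thus $|\nabla u|\le2m/r+Cr^\alpha$ on $\omega'$ for all small $r$. The choice $r=\delta^{1/((d+1)(1+\alpha))}$, for small $\delta$, proves point 4. The same argument for $v$ proves point 5. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

By subdividing $[s,t]$ we may assume $\delta\le1$. Constants are independent of $s$ and $t$.

\subsection{H\"older regularity}
We shall prove that for every compact $K\subset\Omega'$,
\begin{equation}\label{goal}
\|u\|_{C^\gamma(K)}\le C_K\,\delta.
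\end{equation}
The motion enters through two facts. First, $u(X_t)+v(g_t)=P_s(X_t,g_t)$, so \eqref{key} and the bound on $v$ give
\begin{equation}\label{uL1}
\lambda\int_{\Omega'}|u|\le\int_\Omega|u(X_t)|\,da\le C\delta.
\end{equation}
Second, differentiating $\int\zeta(X_t)\,da$ in time gives
\begin{equation}\label{flux}
\Big|\int\zeta\,(\rho_s-\rho_t)\Big|\le\Lambda\delta\int|\nabla\zeta|
\end{equation}
for $\zeta\in C^1_c$, and by density for Lipschitz $\zeta$ with compact support. The main step is an estimate at unit scale.

\begin{prop}\label{P2}
Let $Z$ be convex and open, with $B_1\subset Z\subset B_d$. Let $\psi_0,\psi_1$ be strictly convex and $C^1$ near $\bar Z$, with $\min\psi_0=0$ and $\psi_0=1$ on $\partial Z$. Suppose that $f_i=\det D^2\psi_i$ satisfy $0<\lambda\le f_i\le\Lambda$ in $Z$, and that
\[
\Big|\int\zeta\,(f_1-f_0)\Big|\le\delta\int|\nabla\zeta|
\]
for some $\delta\ge0$ and all Lipschitz $\zeta$ compactly supported in $Z$. Then
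\[
\osc_{\{\psi_0<\theta\}}(\psi_1-\psi_0)\le(1-\eta)\osc_Z(\psi_1-\psi_0)+\delta,
\]
where $\theta,\eta\in(0,1)$ depend only on $d,\lambda,\Lambda$.
\end{prop}

We first deduce the theorem from it.

\subsubsection*{Proof of point 1 of Theorem \ref{T2}}
Take an open set $O\Subset\Omega'$, a point $x\in\bar O$ and $h\le h_0$. Let $S_h(x)$ be the section of $\Psi_t$, and put $o(h)=\osc_{S_h(x)}u$. By John's lemma, $S_h(x)=x_1+AZ$ with $B_1\subset Z\subset B_d$. With $\ell$ the tangent plane of $\Psi_t$ at $x$, set
\[
\psi_0(z)=h^{-1}(\Psi_t-\ell)(x_1+Az),\qquad \psi_1(z)=h^{-1}(\Psi_s-\ell)(x_1+Az).
\]
The densities are multiplied by $(\det A)^2/h^d$. By Theorem \ref{B}, they now lie between two constants depending only on $d$ and $\Lambda/\lambda$, and $\|A^{-1}\|\le Ch^{-1/(1+\alpha)}$. By \eqref{flux}, Proposition \ref{P2} applies with $C\|A^{-1}\|\delta$ in place of $\delta$. It gives
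\[
o(\theta h)\le(1-\eta)\,o(h)+C\delta h^{\alpha/(1+\alpha)}.
\]
Choose $\gamma>0$ with $\theta^\gamma>\max(1-\eta,\theta^{\alpha/(1+\alpha)})$. Iterating, we get $o(h')\le C(h'/h)^\gamma(o(h)+\delta)$ for $h'\le h$. Since $B(x,ch')\subset S_{h'}(x)$,
\begin{equation}\label{holder}
|u(x')-u(x)|\le C\Big(\frac{|x'-x|}h\Big)^\gamma\big(o(h)+\delta\big)\qquad\text{for }|x'-x|<ch.
\end{equation}

It remains to bound $u$, which we do by the usual weighted maximum. Let $e(x)=\dist(x,\partial O)$, and let $x\in O$ maximize $e^{d/\sigma}|u|$. Take $h=c_1e(x)^{1/\sigma}$, with $c_1$ so small that $h\le h_0$ and $S_h(x)\subset B(x,e(x)/2)$. Then $o(h)\le C|u(x)|$. For small $\epsilon$, averaging \eqref{holder} over $B(x,\epsilon h)$ and using \eqref{uL1} gives
\[
|u(x)|\le C\epsilon^\gamma\big(|u(x)|+\delta\big)+C(\epsilon h)^{-d}\delta.
\]
Fix $\epsilon$ with $C\epsilon^\gamma\le1/2$. We obtain $\max_O e^{d/\sigma}|u|\le C\delta$. As $O$ is arbitrary, $|u|\le C\delta$ on each compact subset of $\Omega'$. Now \eqref{holder} with a fixed small $h$ proves \eqref{goal}, and hence the claim on $\dt\Psi$.

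Suppose that $\Omega'$ is convex. Evaluating $P_s-P_t$ at $(\nabla\Phi_t(y),y)$ and at $(\nabla\Phi_s(y),y)$, we find
\[
-u(\nabla\Phi_t(y))\le v(y)\le-u(\nabla\Phi_s(y)).
\]
For $y,y'\in\omega$, the points at which $u$ is evaluated stay in a fixed compact subset of $\Omega'$. So \eqref{goal}, Theorem \ref{B} and point 5 of Theorem \ref{T1} give $|v(y)|\le C\delta$ and
\[
|v(y)-v(y')|\le C\delta\big(|y-y'|^\alpha+|s-t|^\beta\big)^\gamma.
\]
Apply this on $n$ equal subintervals of $[s,t]$, add, and let $n\to\infty$. The term $|s-t|^\beta$ disappears, and $\|v\|_{C^{\alpha\gamma}(\omega)}\le C\delta$. \qed

\subsubsection*{Proof of Proposition \ref{P2}}
Here constants depend only on $d,\lambda,\Lambda$, and all level sets are taken in $Z$. After adding a constant to $\psi_1$, the function $\psi_1-\psi_0$ has minimum $0$ and maximum $m$ on $\bar Z$. Put $Y=\{\psi_0\le1/2\}$. By Theorem \ref{A}, $Y$ is at distance at least $c$ from $\partial Z$. Both $\psi_i$ are convex with values in $[0,1+m]$, so they are $C(1+m)$-Lipschitz on $Y$.

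If $m\ge1/32$, the oscillation on $\{\psi_0<\theta\}$ is therefore at most $C\theta^\sigma(1+m)$. This is at most $m/2$ once $\theta\le1/32$ is fixed small enough. So we assume $0<m<1/32$.

Let $(\varphi,\psi)$ be one of the pairs $(\psi_0,\psi_1)$ and $(\psi_1,\psi_0+m)$. In this proof we write $u=\psi-\varphi$, and $f_\varphi,f_\psi$ for the two densities. For both pairs,
\[
\psi_0\le\varphi\le\psi\le\psi_0+m.
\]
For one of them, $u\ge m/2$ on at least half of the set $\{\psi_0<1/8\}$. This set contains a ball of radius $1/8$ and lies in the convex set $Z'=\{\varphi<1/4\}$. With that choice,
\begin{equation}\label{half}
|Z'\cap\{u\ge m/2\}|\ge c.
\end{equation}
It suffices to show that, for a small constant $\eta$, either $\eta m\le\delta$ or $u\ge\eta m$ on $\{\varphi<1/16\}$. Indeed, this last set contains $\{\psi_0<\theta\}$.

Theorem \ref{A}, applied to $\psi$ on $\{\psi<1\}$, bounds $\nabla\psi$ in $C^\alpha$ on the $2c_0$-neighbourhood of $Y$. For $r\le c_0$ consider the measure $\mu_r=(1+\Delta_r\psi)\,dz$ on $Y$. By \eqref{div}, its density is the divergence of $V_r+z/d$, which is bounded in $C^\alpha$ uniformly in $r$. Put $\nu=\alpha/d$. The divergence theorem and Lemma \ref{L2} give
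\begin{equation}\label{trace}
\mu_r(Y)\le C,\qquad \int\zeta\,d\mu_r\le C|\{\zeta>0\}|^\nu\int|\nabla\zeta|
\end{equation}
for Lipschitz $\zeta\ge0$ vanishing outside $Y$.

\medskip\noindent
\emph{Step 1: the energy inequality.}
Let $\tau>0$ satisfy $\delta\le\tau\le\tau_0$, where $\tau_0\le1/2$ is a small constant. We compare $\psi$ with the flatter function $\varphi_\tau=(1-\tau)\varphi+\tau/2$, whose density is $f_\tau=(1-\tau)^df_\varphi$. Set
\[
w=\varphi_\tau-\psi=\tau\big(\tfrac12-\varphi\big)-u,\qquad U_k=\{w>k\}\quad(k\ge0).
\]
Then $w\le\tau/2$ and $U_0\subset Y$, so no cutoff function will be needed.

For $z\in U_0$ let $\ell_z$ be the tangent plane of $\varphi_\tau$ at $z$. Let $Tz$ be the maximum point of $\ell_z-\psi$ on $\bar Z$, and write the maximum as $w(z)+G(z)$, with $G(z)\ge0$. Since $\ell_z-\psi\le w$,
\begin{equation}\label{slide}
w(Tz)\ge w(z)+G(z).
\end{equation}
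In particular $Tz\in U_0$ is an interior point, so $\nabla\psi(Tz)=\nabla\varphi_\tau(z)$. It follows that $T$ sends $f_\tau\,dz$ on $U_0$ to a measure bounded by $f_\psi\,dz$. The convex function $\psi-\ell_z+w(z)+G(z)$ is nonnegative on $Z$. At $z$ it has value $G(z)$ and gradient $-\nabla w(z)$. By \eqref{grad},
\begin{equation}\label{gradw}
|\nabla w|\le\sqrt d\,\big(G/r+r\Delta_r\psi\big)\quad\text{on }U_0,\qquad 0<r\le c_0.
\end{equation}
Integrating \eqref{slide} gives $\int_{U_k}(w-k+G)f_\tau\le\int(w-k)_+f_\psi$. Since $f_\psi-f_\tau\le f_\psi-f_\varphi+d\Lambda\tau$, the hypothesis with $\zeta=(w-k)_+$ yields
\[
2^{-d}\lambda\int_{U_k}G\le\int(w-k)_+(f_\psi-f_\tau)\le\tau\int_{U_k}|\nabla w|+C\tau^2|U_k|.
\]
Insert \eqref{gradw} with $r=C_1\tau$, where $C_1=2^{d+1}\sqrt d/\lambda$; we take $\tau_0\le c_0/C_1$. The term in $G$ is absorbed on the left. Using \eqref{gradw} once more, we obtain
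\begin{equation}\label{energy}
\int_{U_k}\Big(\frac G\tau+|\nabla w|\Big)\le C\tau\,\mu_{C_1\tau}(U_k)\le C\tau.
\end{equation}

\medskip\noindent
\emph{Step 2: from a small level set to a pointwise bound.}
We claim that there is $\epsilon_0>0$ such that, for $\tau$ as in Step 1,
\begin{equation}\label{step2}
|Z'\cap\{u<\tau\}|\le\epsilon_0\quad\Longrightarrow\quad u\ge\tau/8\ \text{ on }\{\varphi<1/16\}.
\end{equation}
Write $\mu=\mu_{C_1\tau}$. For $l\ge k\ge0$, \eqref{trace} and \eqref{energy} give
\[
(l-k)\,\mu(U_l)\le\int(w-k)_+\,d\mu\le C_2\tau|U_k|^\nu\mu(U_k).
\]
Define $k_0=\tau/4$ and $k_{j+1}=k_j+2C_2\tau|U_{k_j}|^\nu$. Then $\mu(U_{k_{j+1}})\le\frac12\mu(U_{k_j})$, so $|U_{k_j}|\le\mu(U_{k_j})\le C2^{-j}$. Also $|U_{k_j}|\le\epsilon_0$, because $U_{\tau/4}\subset Z'\cap\{u<\tau\}$. Therefore
\[
\lim_j k_j\le\frac\tau4+2C_2\tau\sum_{j\ge0}\min(\epsilon_0,C2^{-j})^\nu\le\frac{5\tau}{16}
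\]
if $\epsilon_0$ is small. The open set $U_{5\tau/16}$ then has measure zero, so it is empty. Where $\varphi<1/16$, this gives $u\ge7\tau/16-5\tau/16$, which proves \eqref{step2}.

\medskip\noindent
\emph{Step 3: finding a small level set.}
Let $J$ be a large integer, to be fixed below, and set $\eta=64^{-2J}/4$. If $\delta>64^{-2J}m$, then $\eta m\le\delta$ and we are done. So assume $\delta\le64^{-2J}m$.

As $\tau$ runs through the values $64^{-j}m$ with $J\le j<2J$, the sets $\{\tau/64<u<\tau\}$ are disjoint. Fix such a $\tau$ for which this set has measure at most $C/J$. For $J$ large, both $\tau$ and $\tau/32$ lie in $[\delta,\tau_0]$. With $w$ and $G$ associated with $\tau$, put
\[
\zeta=\frac1\tau\big(\min(u-\tau/64,\,w)\big)_+,\qquad E=Z'\cap\{\tau/32<u<\tau/16\}.
\]
Then $\{\zeta>0\}\subset U_0\cap\{\tau/64<u<\tau\}$, and $\zeta\ge1/64$ on $E$. On $U_0$ we have $|\nabla u|\le|\nabla w|+C\tau$, so $\int|\nabla\zeta|\le C$ by \eqref{energy}. Thus \eqref{trace} gives $\mu_r(E)\le CJ^{-\nu}$ for every $r\le c_0$.

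Now take $r=\tau J^{\nu/2}$, which is at most $c_0$ for $J$ large. By \eqref{gradw} and \eqref{energy},
\[
\int_E|\nabla u|\le C\Big(\frac{\tau^2}r+r\mu_r(E)\Big)\le C\tau J^{-\nu/2}.
\]
The function $\min\big(1,(2-32u/\tau)_+\big)$ equals $1$ where $u\le\tau/32$. By \eqref{half}, it vanishes on a subset of $Z'$ of measure at least $c$. Poincar\'e's inequality on the convex set $Z'$ gives
\[
|Z'\cap\{u\le\tau/32\}|\le\frac C\tau\int_E|\nabla u|\le CJ^{-\nu/2}.
\]
Fix $J$ so that this is at most $\epsilon_0$. Then \eqref{step2}, applied with $\tau/32$, gives $u\ge\tau/256\ge\eta m$ on $\{\varphi<1/16\}$. \qed

\subsection{Gradient bounds}
We prove point 2 of Theorem \ref{T2}, with $u=\Psi_s-\Psi_t$ again. We may assume $1<p<2$. Define $q>1$ by $p=2q/(q+1)$, take $\epsilon(p)=\epsilon(q,d)$ from Theorem \ref{B}, and let $N_s=\sup_{r>0}\Delta_r\Psi_s$.

Let $K\subset\Omega'$ be a compact set containing the $r_0$-neighbourhood of $\omega'$. For $r\ge r_0$ we have $\Delta_r\Psi_s\le C/r_0$, since $\Psi_s$ is Lipschitz. For $r<r_0$ and on $\omega'$, the $k$-th term of $\Delta_r\Psi_s$ is an average of $\mathbf 1_K\partial_{kk}\Psi_s$ along the direction $e_k$, with a triangular weight. The one-dimensional Hardy--Littlewood inequality therefore gives $\|N_s\|_{L^q(\omega')}\le C$.

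Let $\Gamma(x)=P_s(x,\nabla\Psi_t(x))$. By \eqref{key}, $\lambda\int_{\omega'}\Gamma\le C\delta^2$. Applying \eqref{grad} to $P_s(\cdot,\nabla\Psi_t(x))$ and optimizing in $r$ at each point, we get
\begin{equation}\label{pointwise}
|\nabla u|^2\le4d\,\Gamma N_s.
\end{equation}
By H\"older's inequality, $\|\nabla u\|_{L^p(\omega')}^2\le4d\|\Gamma\|_{L^1(\omega')}\|N_s\|_{L^q(\omega')}\le C\delta^2$. If $\Omega'$ is convex, the same argument with $P_s(\nabla\Phi_t(y),\cdot)$ and $\sup_r\Delta_r\Phi_s$ gives $\|\nabla v\|_{L^p(\omega)}\le C\delta$. \qed

\section{The periodic case: proof of Theorem \ref{T3}}

Lift $X_t(a)$ to $\Rd$ continuously in $t$, set $g_t=\nabla\Psi_t(X_t)$, and normalize $\int_{[0,1]^d}\Phi_t=0$. The functions $u$, $v$, $\Delta_r\Psi_t$ and $\Delta_r\Phi_t$ are periodic. The last two have mean $d$, which gives \eqref{mass2}, and they are bounded by $d+C/r$. The gap $P_t$ is nonnegative everywhere. Since $v$ is periodic, we still have $\int v(g_s)=\int v(g_t)$. Thus Section \ref{S4} applies unchanged.

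If $\rho\ge\lambda>0$, the potentials are Aleksandrov solutions on all of $\Rd$ \cite{Co}, and their sections of height one are bounded uniformly. Theorem \ref{B} then holds with $\Omega'=\Rd$, uniformly in the base point. Inequality \eqref{flux} holds on $\Rd$ by periodizing $\zeta$, and \eqref{uL1} holds on each period cell. So Section \ref{S5} applies with $K$ a closed period cell, and its estimates are global.

Two statements on $g$ remain. The H\"older bound in time follows from
\[
|g_s-g_t|\le\|\nabla u\|_{\Linf}+|\nabla\Psi_t(X_s)-\nabla\Psi_t(X_t)|\le C|s-t|^\beta+C\delta^\alpha.
\]
For the $L^p$ bound, the argument for \eqref{pointwise}, applied to $P_t(\cdot,g_s)$ at $X_t$, gives
\[
|g_s-g_t|^2\le4d\,P_t(X_t,g_s)\,N_t(X_t).
\]
The factor $P_t(X_t,g_s)$ has integral at most $C\delta^2$ by \eqref{key}, and $\int N_t(X_t)^q\,da\le\Lambda\int_{\Td}N_t^q\le C$. Hence $\|g_s-g_t\|_{L^p(\Td)}\le C\delta$. \qed

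\end{document}
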